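# Remembering by Deleting: The Exact Value of a Data Retention Window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online algorithms whose only memory is a subset of the last $m$ data items, a model of data retention rules due to Immorlica, Lucier, Mobius and Siderius. They asked what such an algorithm can achieve as a function of $m$. We answer this question with sharp constants for general computation and for mean estimation. A window of $m$ rounds can simulate every streaming algorithm with $\frac{\log_2 3}{3}m-O(\log m)$ bits of memory. This *exchange rate* of about $0.528$ bits per round is optimal: above it, even a running checksum is lost with overwhelming probability. Averages are cheaper. To estimate a mean in $\mathbb R^d$ with coordinate variances at most $\sigma^2$ to squared error $\epsilon$, a window of $(\frac12+o(1))\,d\log_2(\sigma^2/\epsilon)$ rounds is necessary and sufficient, uniformly in $d$. At this *retention threshold* the algorithm needs asymptotically no more data than one that never deletes anything. For linear regression with bounded coefficients we obtain the optimal order $d\log(1/\epsilon)$ for $\epsilon\le 1/d$, where the previous window was quadratic in $d$.

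> In the practical use of our intellect, forgetting is as important a function as recollecting.
> *— William James*

## 1 Introduction

Consider a shopkeeper who receives one dated receipt each day. She may hold a receipt for at most thirty days, and she may keep no other records. It seems that she can know nothing about last year. Yet she is free to shred receipts early, and the gaps in her drawer are themselves a record. Suppose she keeps today's receipt exactly when the receipt that expires today is still in the drawer. The same thirty-bit pattern then circulates forever, although no receipt outstays its term.

Preserving a note is easier than keeping it up to date. A shredded receipt cannot be restored, so each revision uses up receipts. Moreover, the receipts on which she writes are also the data that she wants to learn from. Shredding one of them changes what the note has to say.

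Immorlica, Lucier, Mobius and Siderius (2024) formalized this setting in order to understand laws that regulate which data a firm may store. They showed that a carefully curated window is exponentially more useful than a passive one, and they asked what performance a window of a given length can guarantee. Their upper and lower bounds for mean estimation differ by unbounded factors. Their window for regression grows quadratically with the dimension, and their results cover only these two tasks. In this paper we close the gap for mean estimation, find the optimal order for regression with bounded coefficients, and determine the value of a window for arbitrary streaming computation.

### 1.1 Summary of Results

All logarithms are in base 2. We write
$$\kappa=\frac{\log 3}{3}=0.528\ldots$$

**The Exchange Rate.** Every streaming algorithm with at most $\kappa m-\log m-4$ bits of memory can be simulated exactly with a window of $m$ rounds (Theorem 1). The simulation works on every input and at every query time. Conversely, the bitwise sum of a stream of $s$-bit strings needs only $s$ bits of ordinary memory. Once $s$ exceeds $\kappa m+O(\log m)$, no algorithm with a window of $m$ rounds can compute it, and the probability of success decays exponentially in the excess (Theorem 2). The lower bound allows deletion times to depend on the data in any way.

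**The Retention Threshold.** For mean estimation, each round of the window is worth a full bit. The shortest window that achieves squared error $\epsilon$ is
$$m=\Big(\frac12+o(1)\Big)\,d\log\frac{\sigma^2}{\epsilon}\qquad\text{as }\epsilon/\sigma^2\to0,$$
uniformly in the dimension (Theorems 3 and 4). The upper bound assumes only bounded variances, and the mean may lie anywhere in $\mathbb R^d$. It needs $(1+o(1))\,d\sigma^2/\epsilon$ items, which is asymptotically what the sample mean of the entire stream needs.

**Regression.** The simulation theorem turns memory bounds into retention bounds. For linear regression with coefficients in a known box it gives a window of $O(d\log(d/\epsilon))$ rounds. This is the optimal order when $\epsilon\le1/d$ (Theorem 5).

Table 1 compares these results with the earlier bounds.

| Task | Immorlica et al. (2024) | This paper |
|---|---|---|
| Every $s$-bit streaming algorithm | not treated | $m=s/\kappa\pm O(\log s)$ |
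| Mean, upper bound | $O(d\log(d/\epsilon))$ | $(\frac12+o(1))\,d\log(1/\epsilon)$ |
| Mean, lower bound | $\Omega\big(\frac{d\log(1/\epsilon)}{\log d\,\log\log(1/\epsilon)}\big)$ | $(\frac12-o(1))\,d\log(1/\epsilon)$ |
| Regression | $O(d^2\log d\,\log(d/\epsilon))$ | $\Theta(d\log(1/\epsilon))$ for $\epsilon\le 1/d$ and bounded coefficients |

*Table 1: The length of the window, with the noise level held fixed.*

### 1.2 Related Work

The model and the question are due to Immorlica et al. (2024). Their algorithms keep subsets whose natural estimates track stochastic gradient descent, using results on random subset sums (Lueker, 1998; Becchetti et al., 2022). One of their aims is to show that a firm which merely optimizes accuracy will leak deleted data. Our algorithms treat the retained labels as a code, because our aim is to find the limits of the model. Our lower bounds for estimation refine their observation that a window has only $2^m$ subsets. Other work restricts an algorithm's behavior after a deletion request (Cao and Yang, 2015; Garg, Goldwasser and Vasudevan, 2020), or lets a learner see the last $m$ rounds without curating them (Schneider and Vodrahalli, 2024).

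Deletion is irreversible, so a window resembles the write-once memory of Rivest and Shamir (1982). A fixed array of such cells can carry a total of $\log(c+1)$ bits per cell over $c$ writes (Heegard, 1985). Our simulation uses the two-write coset code of Wu (2010) and Yaakobi et al. (2012), which builds on Cohen, Godlewski and Merkx (1986). The classical capacity bound does not give our converse. Here the cells expire, they contain data that the decoder can read, and the algorithm chooses the number and the timing of its writes after seeing the input.

Our mean estimator learns low-order digits before high-order ones. This is the order used in Kitaev's (1995) phase estimation. Wu, Wang and Deng (2026) apply modular counters at decreasing frequencies to streaming mean estimation with ordinary memory. We add an implementation that respects the deletion constraint and loses no constant factor in the window or in the sample size. It borrows two further ideas. One is to store a residue and recover the rest from side information (Wyner and Ziv, 1976). The other is randomized floating-point counting (Morris, 1978).

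## 2 A Model of Limited Data Retention

### 2.1 Model Setup

**Data.** An item $x_t$ arrives in each round $t=1,2,\dots$ and is labeled with its round. At some round $T$, which need not be announced, the algorithm must answer a query.

**Retention.** After round $t$ the algorithm holds a set of labels $I_t$, which we call its *pattern*, together with the corresponding items. Its state is $S_t=\{(i,x_i):i\in I_t\}$, and $I_0=\emptyset$.

**Definition 1.** *An $m$-recent algorithm chooses, as a possibly randomized function of $(t,S_{t-1},x_t)$, a pattern*
$$I_t\subseteq (I_{t-1}\cup\{t\})\cap\{t-m+1,\dots,t\}.$$
*Its answer to a query in round $T$ is a possibly randomized function of $(T,S_T)$.*

**Ordinary memory.** An *$s$-bit streaming algorithm* has a state $q_t\in\{0,1\}^s$. The initial state is fixed, and $q_t$ is a possibly randomized function of $(t,q_{t-1},x_t)$. The answer is a possibly randomized function of $(T,q_T)$.

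### 2.2 Discussion of Modeling Assumptions

**Labels and the clock.** As in Immorlica et al. (2024), items carry their arrival rounds, the algorithm knows the current round, and the answer may be any function of the state. Our upper bounds use all three features.

**Randomness.** Our algorithms use only fresh coins, which are forgotten at the end of the round. Our lower bounds continue to hold if the algorithm has permanent access to a random string that is independent of the data.

## 3 The Exchange Rate between Retention and Memory

### 3.1 Simulating Ordinary Memory

**Theorem 1.** *Suppose $1\le s\le\kappa m-\log m-4$. For every $s$-bit streaming algorithm there is an $m$-recent algorithm whose answer has the same distribution, on every input stream and at every query time. If the first algorithm is deterministic, so is the second.*

The proofs for this section are in Appendix A. The simulation divides time into epochs of about $m/3$ rounds. It leaves the current epoch untouched, and it records the state of the streaming algorithm in the two preceding epochs. Table 2 shows the life of an epoch.

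| Age of the epoch | Fraction retained | Role | Bits per item |
|---|---|---|---|
| current | $1$ | unprocessed data | $0$ |
| previous | about $2/3$ | first write | $\log 3-2/3$ |
| the one before | a subset of the survivors | second write | $2/3$ |

*Table 2: Each epoch is written on twice before it expires.*

When the current epoch ends, the algorithm reads the old state, feeds it the new items, and writes the result. The two writes together hold $\log 3$ bits for each of $m/3$ positions, which gives $\kappa m$ bits.

### 3.2 No Algorithm Does Better

In the *checksum problem* the items are independent uniform elements of $\{0,1\}^s$, and the correct answer is $x_1\oplus\dots\oplus x_T$. An $s$-bit streaming algorithm solves it without error.

**Theorem 2.** *Suppose $T\ge(m+1)(m+3)$. Every $m$-recent algorithm solves the checksum problem with probability at most*
$$4(m+3)^{7/2}\,2^{-(s-\kappa m)/2}.$$

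In particular, success with probability $1/2$ requires $s\le\kappa m+7\log(m+3)+6$. Together with Theorem 1, this determines the exchange rate up to an additive $O(\log m)$.

To see where the constant comes from, note that deleting a new item forces the algorithm to record $s$ fresh bits. Suppose it does so every $m/c$ rounds. Each item can then take part in $c-1$ writes, and it has $c$ possible fates: it is deleted in one of these writes or it survives them all. Each write can therefore carry at most $(m/c)\log c$ bits. Among integers, $(\log c)/c$ is largest at $c=3$.

A general algorithm need not follow a schedule, so the proof extracts one from the realized run. It then shows that, at one of the extracted times, the pattern lies in a short list that was fixed before the relevant item arrived.

## 4 Mean Estimation and the Retention Threshold

Now let the items be independent draws from a distribution on $\mathbb R^d$. The mean $\theta$ is unknown, and every coordinate has variance at most $\sigma^2$. The error of an estimate $\hat\theta$ is $\mathbb E\|\hat\theta-\theta\|^2$. For Gaussian data, the best worst-case error with access to all $T$ items is $d\sigma^2/T$. Write
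$$\lambda=\log(\sigma^2/\epsilon).$$

### 4.1 The Threshold

**Theorem 3.** *For every $m$-recent algorithm and every $T$, the worst-case error over the distributions $N(\theta,\sigma^2I_d)$, $\theta\in\mathbb R^d$, is at least*
$$\frac{d\sigma^2}{m}\,2^{-2m/d}.$$
*Hence, if $\lambda\ge1$, error $\epsilon$ requires $m\ge\frac d2(\lambda-\log\lambda)$.*

The first factor is the error of an algorithm that simply keeps its window. The second is the most that can be gained from the $m$ bits in the pattern. The next result shows that essentially all of this gain is available.

**Theorem 4.** *There is an absolute constant $C$ with the following property. For every $d$ and every $\lambda\ge C$ there is an $m$-recent algorithm with*
$$m\le d\Big(\frac\lambda2+C\lambda^{3/4}\Big)$$
*whose error is at most $\epsilon$ for every distribution with coordinate variances at most $\sigma^2$, at every query time*
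$$T\ge\big(1+C2^{-\sqrt\lambda}\big)\frac{d\sigma^2}{\epsilon}.$$

The proofs for this section are in Appendix B. Theorem 4 does not follow from Theorem 1, which would lose a factor $1/\kappa$. We must also avoid storing a running sum in full, since it has about twice as many digits as the final estimate.

### 4.2 Writing One Word at a Time

The checksum is expensive because every item changes all of its bits. A sum of real numbers can instead be updated gradually. We capture this with a restricted machine.

**Definition 2.** *A tape machine has $k$ words of $w$ bits and a scratchpad of $a$ bits, all initially zero. It reads real numbers in batches of $b=w+a+g$. The first $g$ numbers of a batch are its* anchors. *In step $j$ the machine sees $j$, the $j$th batch, the tape and the scratchpad. It then overwrites the scratchpad and word number $j \bmod k$, possibly at random. When queried, it sees the tape, the scratchpad and the anchors of the last completed batch.*

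**Lemma 1.** *Divide the stream into groups of $d$ consecutive items, and let $y_{i,1},\dots,y_{i,d}$ be numbers computed from group $i$. An algorithm with a window of $d(k+1)b$ rounds can run $d$ tape machines with the same parameters, where machine $r$ reads $y_{1,r},y_{2,r},\dots$*

When $k$ is large and $a+g$ is much smaller than $w$, almost every round of the window holds one bit of tape.

### 4.3 Learning the Last Digits First

Consider one coordinate, with unit variance and $N$ observations. The sum of the observations fluctuates on the scale $\sqrt N$. A counter with slightly more than $\sqrt N$ states therefore determines the last few significant digits of the sample mean, although it loses the leading ones. We move these few digits to the scratchpad and reuse the tape.

Each more significant digit can be found with a counter that is one bit shorter, and the freed bit stores that digit. The tape thus never holds much more than $\frac12\log N$ bits. All these later measurements together use $o(N)$ observations. The leading digits of a very large mean are never stored, because the anchors reveal them at query time.

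## 5 Linear Regression

In this section an item is a pair $(x,y)$ with $y=\langle\theta,x\rangle+\xi$. The noise $\xi\sim N(0,\sigma^2)$ is independent of $x$. The distribution of $x$ is unknown, is supported on $[0,B]^d$, and satisfies $\mathbb E\,xx^\top\succeq\lambda_0I_d$. We assume that $\theta\in[-R,R]^d$. The positive numbers $B,R,\sigma,\lambda_0$ are known, and implicit constants may depend on them.

**Theorem 5.** *For $\epsilon\le1/2$, a window of $O(d\log(d/\epsilon))$ rounds suffices to achieve $\mathbb E\|\hat\theta-\theta\|^2\le\epsilon$ at every query time after $O(d/\epsilon+d^{3/2}/\sqrt\epsilon)$ rounds. Conversely, as $\epsilon\to0$, achieving this error for all $\theta\in[-R,R]^d$ at any query time requires*
$$m\ge d\Big(\tfrac12\log(1/\epsilon)-O(\log\log(1/\epsilon))\Big).$$

For small $\epsilon\le1/d$ the optimal window is therefore $\Theta(d\log(1/\epsilon))$, and $O(d/\epsilon)$ items suffice. By the Cauchy–Schwarz inequality, the upper bound also controls the prediction error at every query vector of norm at most one. The proof in Appendix C applies Theorem 1 to stochastic gradient descent on a grid.

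## 6 Conclusion

A rule that limits only the age of stored items grants a precise amount of permanent memory. Each round of the window is worth $(\log 3)/3$ bits for arbitrary streaming computation, and a full bit for estimating a mean. A window whose length is logarithmic in the length of the stream is enough to match the accuracy of the sample mean.

**Extensions.** We have not determined the leading constant for regression, or the second-order term in the threshold for the mean. It would also be useful to know how much of the exchange rate survives if the labels are hidden from the algorithm, or if the answer must be the plain average of the retained items. Our lower bounds apply to both variants, but our algorithms do not.

## References

Becchetti, L., A. da Cunha, A. Clementi, F. d'Amore, H. Lesfari, E. Natale and L. Trevisan (2022). On the multidimensional random subset sum problem. arXiv preprint.

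Cao, Y. and J. Yang (2015). Towards making systems forget with machine unlearning. *IEEE Symposium on Security and Privacy*.

Cohen, G., P. Godlewski and F. Merkx (1986). Linear binary code for write-once memories. *IEEE Transactions on Information Theory* 32.

Cover, T. and J. Thomas (2006). *Elements of Information Theory*, 2nd ed. Wiley.

Garg, S., S. Goldwasser and P. N. Vasudevan (2020). Formalizing data deletion in the context of the right to be forgotten. *EUROCRYPT*.

Heegard, C. (1985). On the capacity of permanent memory. *IEEE Transactions on Information Theory* 31.

Immorlica, N., B. Lucier, M. Mobius and J. Siderius (2024). Online algorithms with limited data retention. *FORC*; full version arXiv:2404.10997.

Kitaev, A. (1995). Quantum measurements and the Abelian stabilizer problem. arXiv:quant-ph/9511026.

Lueker, G. (1998). Exponentially small bounds on the expected optimum of the partition and subset sum problems. *Random Structures & Algorithms* 12.

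Morris, R. (1978). Counting large numbers of events in small registers. *Communications of the ACM* 21.

Rakhlin, A., O. Shamir and K. Sridharan (2012). Making gradient descent optimal for strongly convex stochastic optimization. *ICML*.

Rivest, R. and A. Shamir (1982). How to reuse a "write-once" memory. *Information and Control* 55.

Schneider, J. and K. Vodrahalli (2024). Online learning with bounded recall. *ICML*.

Wu, Y. (2010). Low complexity codes for writing a write-once memory twice. *ISIT*.

Wu, Z., Z. Wang and M. Deng (2026). The cost of working memory in streaming mean estimation. arXiv:2610.39540.

Wyner, A. and J. Ziv (1976). The rate-distortion function for source coding with side information at the decoder. *IEEE Transactions on Information Theory* 22.

Yaakobi, E., S. Kayser, P. Siegel, A. Vardy and J. Wolf (2012). Codes for write-once memories. *IEEE Transactions on Information Theory* 58.

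## A Proofs for Section 3

### Proof of Theorem 1

**The code.** Let $\tau=\lfloor m/3\rfloor$. Since $\sum_v\binom\tau v2^v=3^\tau$, some $v$ satisfies $\binom\tau v2^v\ge3^\tau/(\tau+1)$.

A uniformly random square matrix over $\mathbb F_2$ is invertible with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$. By averaging, there is a matrix $H\in\mathbb F_2^{v\times\tau}$ such that the family
$$\mathcal B=\{A\subseteq\{1,\dots,\tau\}:\ |A|=v\text{ and the columns of }H\text{ in }A\text{ are independent}\}$$
has at least $\frac14\binom\tau v$ members. For every $A\in\mathcal B$ and $z\in\mathbb F_2^v$, there is a subset $A'\subseteq A$ with $H\mathbf 1_{A'}=z$. Moreover,
$$\log(|\mathcal B|\,2^v)\ge\tau\log3-\log(\tau+1)-2\ge\kappa m-\log m-4\ge s.$$
We can therefore fix an injection $q\mapsto(A(q),z(q))$ from $\{0,1\}^s$ into $\mathcal B\times\mathbb F_2^v$.

**The simulation.** Epoch $j$ consists of rounds $(j-1)\tau+1,\dots,j\tau$, which we identify with $\{1,\dots,\tau\}$. For $j\ge2$ we maintain the following invariant at the end of round $j\tau$:

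- the retained labels in epoch $j$ form the set $A(q_{j\tau})$;
- the retained labels in epoch $j-1$ form a set $A'$ with $H\mathbf 1_{A'}=z(q_{j\tau})$;
- nothing else is retained.

To start, keep every item until round $2\tau$ and compute $q_{2\tau}$. Reduce epoch 2 to $A(q_{2\tau})$, and reduce epoch 1 to a suitable subset of any member of $\mathcal B$.

During epoch $j+1$, keep every arriving item. In round $(j+1)\tau$, decode $q_{j\tau}$ from the pattern and run the streaming algorithm on epoch $j+1$ to obtain $q=q_{(j+1)\tau}$. Delete epoch $j-1$ and reduce epoch $j+1$ to $A(q)$. The retained part of epoch $j$ belongs to $\mathcal B$, so it can be reduced to a subset $A'$ with $H\mathbf 1_{A'}=z(q)$. This restores the invariant.

Every retained label lies in the current epoch or one of the two preceding epochs, so the algorithm is $m$-recent. To answer a query, decode the last recorded state and run the streaming algorithm on the items that have arrived since. Before round $2\tau$, start from $q_0$. Each transition leading to the answer is performed once with fresh coins, so the answer has the required distribution. ∎

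### Proof of Theorem 2

The input distribution is fixed. By averaging, we may fix all of the algorithm's randomness and assume that it is deterministic. Let $q_t=x_1\oplus\dots\oplus x_t$ and $W=(m+1)(m+3)$. Fix a number $\eta>0$, to be chosen at the end.

**Step 1: A successful run keeps the checksum in a short list.** For a state $S$ that has positive probability in round $t$, let
$$\mathcal C_t(S)=\{q:\ \Pr[q_t=q\mid S_t=S]\ge\eta\}.$$
For all other states let $\mathcal C_t(S)=\emptyset$. Then $|\mathcal C_t(S)|\le1/\eta$.

The final answer is a function of $S_t$ and $x_{t+1},\dots,x_T$. Given these variables, exactly one value of $q_t$ makes the answer correct. The later items are independent of $(S_t,q_t)$, so
$$\Pr[\text{the answer is correct and }q_t\notin\mathcal C_t(S_t)]\le\eta .$$
Consequently, outside an event of probability at most $W\eta$, a correct answer implies
$$q_t\in\mathcal C_t(S_t)\quad\text{for all }T-W<t\le T.\tag{1}$$

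**Step 2: Predicting the pattern.** A *schedule* is a tuple $\mathbf t=(t_0,t_1,t_2,t_3)$ of integers with $T-W<t_0<t_1<t_2<t_3\le T$ and consecutive differences at most $m+1$. There are at most $W(m+1)^3$ schedules.

Given a schedule and the pattern $I_{t_0-1}$, define a probability distribution $Q_{\mathbf t}$ on sets $J$ of labels as follows.

- The set $J$ contains all labels strictly between $t_0$ and $t_1$.
- For each $i\in I_{t_0-1}$ with $t_1\le i+m$, let $r\in\{1,2,3\}$ be the number of the times $t_1,t_2,t_3$ that are at most $i+m$. The label $i$ is omitted with probability $1/(r+1)$ and included otherwise, independently of the other labels.
- No other label is included. In particular, $t_0\notin J$.

Call $J$ *likely* if $Q_{\mathbf t}(J)\ge2^{-\kappa m}/3$. There are at most $3\cdot2^{\kappa m}$ likely sets, and they are determined by $x_1,\dots,x_{t_0-1}$.

Let $E_{\mathbf t}$ be the event that, for some likely $J$,
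$$q_{t_1-1}\in\mathcal C_{t_1-1}\big(\{(i,x_i):i\in J\}\big).$$
Condition on all items other than $x_{t_0}$. This fixes the likely sets and their lists, because none of these sets contains $t_0$. The checksum $q_{t_1-1}$ remains uniform, because $t_0\le t_1-1$. Hence
$$\Pr[E_{\mathbf t}]\le\frac{3\cdot2^{\kappa m-s}}{\eta}.\tag{2}$$

**Step 3: Every run has a likely pattern.** We claim that on every input there is a schedule $\mathbf t$ for which $I_{t_1-1}$ is likely.

Let $p(t)$ be the largest integer that is at most $t$ and does not belong to $I_t$. Then $t-m\le p(t)\le t$. Working backward from the end of the run, define
$$p_{m+3}=p(T),\qquad p_k=p(p_{k+1}-1)\quad(k=m+2,\dots,1).$$
We have $1\le p_{k+1}-p_k\le m+1$ and $p_1>T-W$. So $\mathbf t^k=(p_k,p_{k+1},p_{k+2},p_{k+3})$ is a schedule for each $k=1,\dots,m$.

The pattern $I_{p_{k+1}-1}$ omits $p_k$ and contains every label strictly between $p_k$ and $p_{k+1}$. Each of its smaller labels $i$ belongs to $I_{p_k-1}$ and satisfies $p_{k+1}\le i+m$. It therefore lies in the support of $Q_{\mathbf t^k}$. We bound the product
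$$\Pi=\prod_{k=1}^mQ_{\mathbf t^k}(I_{p_{k+1}-1})$$
by collecting the factors that belong to each label.

Let $n(i)$ be the number of the times $p_1,\dots,p_{m+3}$ that lie in $(i,i+m]$. Label $i$ contributes a factor at index $k$ only if both $p_k$ and $p_{k+1}$ lie in this interval and $i\in I_{p_k-1}$. If $n(i)\le1$, it contributes nothing.

Otherwise, consider its successive opportunities to contribute. The number $\rho$ of times $p_l\le i+m$ with $l>k$ takes the values $n(i)-1,n(i)-2,\dots$ At an opportunity with value $\rho$, the factor is
$$\beta_\rho=\frac1{\min(\rho,3)+1}$$
if the label has been deleted by round $p_{k+1}-1$, and $1-\beta_\rho$ if it has not. A deleted label contributes no further factors. Stopping at $k=m$ can only remove factors that are at most one. The total contribution of the label is therefore at least $v_{n(i)-1}$, where
$$v_0=1,\qquad v_\rho=\min\{\beta_\rho,\ (1-\beta_\rho)v_{\rho-1}\}.$$
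This gives $v_1=1/2$, $v_2=1/3$, and $v_\rho=\frac13(\frac34)^{\rho-2}$ for $\rho\ge2$. Since $1/2\ge3^{-2/3}$ and $3/4\ge3^{-1/3}$, we obtain $v_\rho\ge3^{-(\rho+1)/3}$ for all $\rho$.

Every label thus contributes at least $3^{-n(i)/3}$. Each time $p_k$ is counted by exactly $m$ integers $i$, so
$$\Pi\ge3^{-\sum_in(i)/3}\ge3^{-m(m+3)/3}.$$
One of the $m$ terms of $\Pi$ is therefore at least $3^{-(m+3)/3}=2^{-\kappa m}/3$. This proves the claim.

**Step 4: Combining the bounds.** If (1) holds, then Step 3 shows that some event $E_{\mathbf t}$ occurs. By (2) and a union bound over all schedules, the probability of a correct answer is at most
$$W\eta+\frac{3W(m+1)^3\,2^{\kappa m-s}}{\eta}.$$
Taking $\eta^2=3(m+1)^3\,2^{\kappa m-s}$ gives
$$2\sqrt3\,W(m+1)^{3/2}\,2^{(\kappa m-s)/2}\le4(m+3)^{7/2}\,2^{-(s-\kappa m)/2}.\qquad∎$$

## B Proofs for Section 4

We use two standard facts about differential entropy $h$ (Cover and Thomas, 2006). A Gaussian maximizes entropy for a given covariance. Conditioning on a variable with at most $2^m$ values lowers entropy by at most $m$ bits.

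**Lemma 2.** *Let $\theta\in\mathbb R^d$ be drawn from a prior with a density, and let $X$ be the list of all items that arrive in the last $m$ rounds up to $T$. Every $m$-recent algorithm satisfies*
$$\mathbb E\|\hat\theta-\theta\|^2\ge\frac d{2\pi e}\,2^{2(h(\theta\mid X)-m)/d}.$$

*Proof.* Fix the algorithm's randomness. The estimate is a function of $X$ and $I_T$, and $I_T$ takes at most $2^m$ values. Hence
$$\frac d2\log\frac{2\pi e\,\mathbb E\|\hat\theta-\theta\|^2}{d}\ge h(\theta-\hat\theta)\ge h(\theta\mid X,I_T)\ge h(\theta\mid X)-m.$$
Rearranging and averaging over the randomness gives the claim. ∎

### Proof of Theorem 3

Use the prior $N(0,\omega^2I_d)$. Given $X$, the posterior is Gaussian, with variance at least $(\omega^{-2}+m\sigma^{-2})^{-1}$ in each coordinate and no correlation between coordinates. By Lemma 2, the average error is at least
$$d\,(\omega^{-2}+m\sigma^{-2})^{-1}\,2^{-2m/d}.$$
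Letting $\omega\to\infty$ proves the first statement.

Error $\epsilon$ therefore requires $2m/d+\log(m/d)\ge\lambda$. If $m/d\le\lambda$, this gives $2m/d\ge\lambda-\log\lambda$. If $m/d>\lambda$, the same bound is immediate. ∎

### Proof of Lemma 1

Block $j$ consists of the $b$ groups that produce the $j$th batch of each machine. Keep the entire block until its last round. In that round, perform step $j$ of every machine.

Then keep the first $g$ groups of the block in full. In the remaining $w+a$ groups, keep the $r$th item exactly when the corresponding bit of machine $r$'s new word and scratchpad equals one. Finally, delete block $j-k$.

The last $k$ completed blocks encode the $k$ words of every machine. Words that have not yet been written are read as zero. The latest completed block also holds the scratchpads and the anchors. Every step and every query thus has the information that it needs. Only $k$ completed blocks and the current block are retained, so a window of $d(k+1)b$ rounds suffices. ∎

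### The Estimator in One Dimension

**Proposition 1.** *For every sufficiently large integer $N$, put $L=\lceil\log N\rceil$, $\ell=\lceil\sqrt L\rceil$ and $P=2^\ell$. There is a tape machine with $(k+1)b\le L/2+O(L^{3/4})$ that has the following guarantee. Given independent, identically distributed inputs with any mean $\mu\in\mathbb R$ and variance at most one, its answer satisfies*
$$\mathbb E(\hat\mu-\mu)^2\le\frac{1+O(1/P)}{N}$$
*at all times after $(1+O(1/P))N$ inputs. All implicit constants are absolute.*

*Proof.* Set
$$h=\lceil L/2\rceil,\quad g=8\ell,\quad a=12\ell,\quad w=\lceil L^{3/4}\rceil,\quad k=\lceil(h+4\ell)/w\rceil .$$
Then $(k+1)b=L/2+O(L^{3/4})$ and $\sqrt N\le2^h\le2\sqrt N$. We view the tape as one binary register with positions $0,1,2,\dots$ A *pass* consists of $k$ steps, which overwrite the words from the least significant to the most significant. For large $N$, a pass reads at most $L$ inputs. The timing of everything below is fixed in advance, so the step number tells the machine what to do.

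**Step 1: Centering.** Let $M$ be a median of the anchors of a batch, chosen among the anchors. At least half of the anchors are as far from $\mu$ as $M$ is. Together with Chebyshev's inequality, this gives
$$\mathbb E(M-\mu)^2\le2,\qquad\Pr[|M-\mu|>t]\le(2/t)^g.\tag{3}$$
Call the batch *typical* if $|M-\mu|\le P/8$. A batch fails to be typical with probability at most $(16/P)^g\le P^{-4\ell}\le N^{-4}$.

Let $c$ be an integer nearest to the median of the first batch. The machine stores $c\bmod P$ in the scratchpad and uses the first pass for nothing else. In every later step, it takes the integer in this residue class that is nearest to the current median. This recovers $c$ whenever the first batch and the current batch are both typical.

Write $\nu=\mu-c$. We condition on a typical first batch, so that $|\nu|\le P/4$. In Steps 2–4 we analyze an *ideal run*, in which $c$ is always recovered and the exponents introduced below are unrestricted. Step 5 accounts for the difference from the actual run.

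**Step 2: Summing on the tape.** For a real number $z$, let $e\ge0$ be the least integer with $|z|\le P^22^e$. Let $\operatorname{rd}(z)$ be the unbiased random rounding of $z$ to an adjacent multiple of $2^e/P$. Then
$$\operatorname{Var}(\operatorname{rd}(z))\le P^{-2}+z^2P^{-6}.\tag{4}$$
If $e\le2L$, the result can be stored in $3\ell+O(\log L)$ bits.

The routine $\operatorname{Sum}(n,f)$ spends one pass clearing the lowest $f$ bits of the register. It then processes the next $n$ inputs $y$. In each pass it starts an accumulator $A$ at zero in the scratchpad. After each batch that contains some of these inputs, it sets
$$A\leftarrow\operatorname{rd}\Big(A+\sum(y-c)\Big),$$
where the sum runs over those inputs in the batch.

During the following pass it adds the integer $PA$ to the lowest $f$ bits of the register, modulo $2^f$, while a second accumulator handles the new inputs. This addition proceeds one word at a time. It needs only the stored value of $A$ and one carry bit, and it leaves all higher bits unchanged. The routine consumes at most $n+3L$ inputs. It ends with $PZ\bmod2^f$ in the register, where $Z$ is the sum of the final accumulator values over all passes.

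We next bound the rounding errors. Each has mean zero given all inputs and all earlier roundings, so they are uncorrelated with one another and with the inputs. An exact partial sum within a pass has second moment at most $(LP/4)^2+L\le L^2P^2/8$.

By induction along the pass, every argument of $\operatorname{rd}$ has second moment at most $L^2P^2$. Indeed, if this holds for the earlier arguments, then (4) bounds the variance of each earlier error by $P^{-2}+L^2P^{-4}\le2P^{-2}$. These errors add at most $2kP^{-2}$ to the second moment of the next argument.

There are at most $n$ roundings in total, so
$$\mathbb E(Z-n\nu)^2\le n(1+2P^{-2}).\tag{5}$$
By Markov's inequality, any given rounding needs an exponent above $2L$ with probability at most $L^2P^2/(P^22^{2L})^2\le N^{-4}$.

**Step 3: The last digits.** Run $\operatorname{Sum}(N,h+4\ell)$. Copy the top $4\ell$ bits of the resulting counter to the scratchpad. Put
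$$u=\frac{2^h}{PN},\qquad \tilde Z=u\Big\lfloor\frac{PZ}{2^h}\Big\rfloor,\qquad\Lambda=P^4u.$$
The copied bits determine $\tilde Z$ modulo $\Lambda$. We have $|\tilde Z-Z/N|\le u\le2/(P\sqrt N)$, so (5) gives
$$\mathbb E(\tilde Z-\nu)^2\le\frac{1+O(1/P)}N.\tag{6}$$
Also $P^3/\sqrt N\le\Lambda\le1$ for large $N$.

**Step 4: The remaining digits.** Let $J=h-\ell$ and $\phi_j=2^j\nu/P\bmod1$. Distances between phases are measured on the circle $\mathbb R/\mathbb Z$.

A run of $\operatorname{Sum}(4^j,j+2\ell)$ reveals $Z/(P2^j)\bmod1$, which we call a *measurement* of $\phi_j$. Call it *accurate* if it is within $1/16$ of $\phi_j$. By (5) and Chebyshev's inequality, a measurement is inaccurate with probability at most $512/P^2\le1/64$.

Set $\psi_{J+1}=0$. For $j=J,J-1,\dots,0$, choose $\psi_j$ from the two candidates
$$\psi_{j+1}/2\qquad\text{and}\qquad\psi_{j+1}/2+1/2.$$
To do so, take $2L+1$ independent measurements of $\phi_j$. Each votes for a nearest candidate, and the majority wins. The tally is kept in the scratchpad.

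The decision is a single bit, and one further pass writes it in position $j+2\ell$ of the register. All later counters lie below this position, and the decision bits made so far determine $\psi_j$. The highest position used in this step is $h+\ell$, so the register is long enough.

At a given stage, most measurements are inaccurate with probability at most $2^{2L+1}64^{-(2L+1)/2}\le N^{-4}$. Suppose that this happens at no stage. The winning candidate then receives a vote from an accurate measurement, so it is within $1/4+1/16=5/16$ of $\phi_j$.

Let $\delta_j$ be the distance between $\psi_j$ and $\phi_j$. We have just shown that $\delta_j\le5/16$. For $j<J$, the two candidates are at distances $\delta_{j+1}/2$ and $1/2-\delta_{j+1}/2$ from $\phi_j$. The second distance is at least $11/32>5/16$. Hence $\delta_j=\delta_{j+1}/2$, and so $\delta_0\le2^{-J}$.

Let $\hat\nu$ be $P$ times the representative of $\psi_0$ in $[-1/2,1/2)$. Since $|\nu|\le P/4$, we obtain
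$$|\hat\nu-\nu|\le P2^{-J}\le P^2/\sqrt N\le\Lambda/P.\tag{7}$$

**Step 5: The answer.** After Step 4, the machine copies its tape and scratchpad unchanged forever. We consider queries made after at least one further batch. The machine recovers $c$ from the latest anchors. It answers $c+\nu^*$, where $\nu^*$ is a point of $\tilde Z+\Lambda\mathbb Z$ nearest to $\hat\nu$.

We first check the resources. The scratchpad holds the residue of $c$, two accumulators, the $4\ell$ copied bits, a tally and a bounded number of further bits. This amounts to $11\ell+O(\log L)\le a$ bits. Since $4^J\le4N/P^2$, the number of inputs consumed is
$$N+O(L\,4^J)+O(L^3)=(1+O(1/P))N.$$

Suppose that (7) holds. If $|\tilde Z-\nu|<\Lambda/2-\Lambda/P$, then $\nu^*=\tilde Z$. Otherwise $|\nu^*-\nu|\le\Lambda/2+\Lambda/P$. In both cases,
$$|\nu^*-\nu|\le\frac{1+2/P}{1-2/P}\,|\tilde Z-\nu|.\tag{8}$$

It remains to control failures. If an exponent exceeds $2L$, the actual machine sets that accumulator to zero and continues. Let $F$ be the event that a batch used in Steps 1–4 is not typical, or that the ideal run needs an exponent above $2L$, or that it has a stage in which most measurements are inaccurate. There are at most $2N$ batches, so $\Pr[F]=O(N^{-3})$.

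Outside $F$, the actual and ideal runs agree and (7) holds. If the latest batch is also typical, then $\hat\mu-\mu=\nu^*-\nu$. By (6) and (8), this case contributes at most $(1+O(1/P))/N$ to the mean squared error.

Let $M$ be the median of the latest anchors. It is independent of $F$. Whatever the machine has stored, its answer is within $2P$ of $M$. By (3), the event $F$ contributes at most
$$(8P^2+4)\Pr[F]=O(P^2N^{-3}).$$
If the latest batch is not typical, then $|\hat\mu-\mu|\le17|M-\mu|$. Integrating the tail bound in (3) shows that this case contributes $O(P^2(16/P)^g)=O(P^2N^{-4})$. Both contributions are $O(1/(PN))$, which completes the proof. ∎

### Proof of Theorem 4

Divide the stream into groups of $d$ items. Let $y_{i,r}$ be $\sqrt d/\sigma$ times the average of coordinate $r$ over group $i$. For fixed $r$, these numbers are independent and identically distributed. They have mean $\mu_r=\sqrt d\,\theta_r/\sigma$ and variance at most one.

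Use Lemma 1 to run the machine of Proposition 1 on each of the $d$ sequences, and answer $\hat\theta_r=\sigma\hat\mu_r/\sqrt d$. No independence between coordinates is needed, since
$$\mathbb E\|\hat\theta-\theta\|^2=\frac{\sigma^2}d\sum_{r=1}^d\mathbb E(\hat\mu_r-\mu_r)^2\le\frac{(1+O(1/P))\,\sigma^2}N .$$
Take $N=\lceil(1+C'2^{-\sqrt\lambda})\sigma^2/\epsilon\rceil$ for a sufficiently large absolute constant $C'$. Then $P\ge2^{\sqrt\lambda}$ and, for large $\lambda$, $L=\lambda+O(1)$. The error is at most $\epsilon$ at all times after
$$d(1+O(1/P))N=\big(1+O(2^{-\sqrt\lambda})\big)\,d\sigma^2/\epsilon$$
rounds. The window has length $d(k+1)b\le d(\lambda/2+O(\lambda^{3/4}))$. ∎

## C Proofs for Section 5

### Proof of Theorem 5

**Upper bound.** We use the standard analysis of projected stochastic gradient descent (see Rakhlin, Shamir and Sridharan, 2012), with an extra term for rounding. Put
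$$D^2=B^2d,\qquad u_0=\lceil2D^2/\lambda_0\rceil,\qquad V=5\sigma^2D^2/\lambda_0^2,\qquad n=\big\lceil2V/\epsilon+u_0R\sqrt{8d/\epsilon}\big\rceil .$$
Note that $\|x\|\le D$ and $u_0\ge2$. Choose an equally spaced grid on $[-R,R]$ that contains both endpoints and has mesh $\Delta\le2\sigma B/(\lambda_0(n+u_0))$. A vector of grid points can be stored in $s=O(d\log(d/\epsilon))$ bits.

Start from any grid vector. For $u=u_0,\dots,u_0+n-1$, read an item $(x,y)$ and replace the current vector $\theta_u$ by
$$\theta_u-\eta_u(\langle\theta_u,x\rangle-y)\,x,\qquad\eta_u=\frac2{\lambda_0u}.$$
Project the result onto $[-R,R]^d$, and round each coordinate to the grid without bias. This defines $\theta_{u+1}$. After $n$ items, stop updating.

Let $\Gamma=\mathbb E\,xx^\top$, $z=\theta_u-\theta$ and $e_u=\mathbb E\|z\|^2$. Given $\theta_u$, the stochastic gradient has mean $\Gamma z$ and second moment at most $D^2(z^\top\Gamma z+\sigma^2)$. Projection does not increase the distance to $\theta$, and rounding adds at most $d\Delta^2/4$ to its expected square. Since $\eta_uD^2\le1$,
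$$e_{u+1}\le(1-\eta_u\lambda_0)e_u+\eta_u^2\sigma^2D^2+\frac{d\Delta^2}4\le\Big(1-\frac2u\Big)e_u+\frac V{u^2}.$$
Multiply by $u(u-1)$ and sum over $u$. Using $e_{u_0}\le4dR^2$, we obtain
$$e_{u_0+n}\le\frac{4dR^2u_0^2+nV}{n^2}\le\epsilon .$$
This is an $s$-bit streaming algorithm with $n=O(d/\epsilon+d^{3/2}/\sqrt\epsilon)$. Theorem 1 simulates it with a window of $O(s)$ rounds.

**Lower bound.** Fix any admissible distribution of $x$. Draw $\theta$ uniformly from $[-R,R]^d$, so that $h(\theta)=d\log(2R)$ and $\operatorname{Cov}(\theta)=(R^2/3)I_d$. Let $G$ be the design matrix of the items in the last $m$ rounds. It is independent of $\theta$, and $\operatorname{tr}(G^\top G)\le mB^2d$.

The Gaussian entropy bound and the inequality of arithmetic and geometric means give
$$h(\theta)-h(\theta\mid X)\le\frac12\,\mathbb E\log\det\Big(I_d+\frac{R^2}{3\sigma^2}G^\top G\Big)\le\frac d2\log\Big(1+\frac{mB^2R^2}{3\sigma^2}\Big).$$
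By Lemma 2, error $\epsilon$ therefore requires
$$\epsilon\ge\frac{2dR^2}{\pi e}\cdot\frac{2^{-2m/d}}{1+mB^2R^2/(3\sigma^2)}\ge c_0\,\frac{2^{-2m/d}}{1+m/d},$$
where $c_0>0$ depends only on $B$, $R$ and $\sigma$. If $m/d>\log(1/\epsilon)$, there is nothing to prove. Otherwise, taking logarithms gives
$$\frac md\ge\frac12\log(1/\epsilon)-O(\log\log(1/\epsilon)).\qquad∎$$
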